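# Decomposition of the neutrinoless double beta decay operator in renormalisable gauge theories

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine which tree-level decompositions of the dimension nine neutrinoless double beta decay operator are realised in renormalisable theories. Most entries of the existing lists contain vector mediators, whose couplings are treated there as free parameters. We show that a sum of such diagrams is the full tree-level amplitude of a spontaneously broken gauge theory if and only if it obeys one sum rule, which connects the two topologies. Necessity is a known consequence of gauge invariance. We prove sufficiency by constructing an anomaly-free theory with a stable vacuum, in which only the Standard Model fields are light. It follows that every diagram with at most one vector can be the only contribution. Of the 181 diagrams with two vectors exactly four can, and two of these induce double beta decay. All others need a partner diagram, for which a second copy of one mediator always suffices. As an example we give a model with conserved baryon number in which the decay is mediated by a gauge boson with the quantum numbers of the $SU(5)$ $X$ boson.

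## 1 Introduction

A signal of neutrinoless double beta ($0\nu\beta\beta$) decay would establish lepton number violation, but it would not identify its source. Particles with TeV masses can compete with light neutrino exchange through the $d=9$ operator [1, 2]
$$
\mathcal O\propto \bar u\bar u\,dd\,\bar e\bar e . \tag{1}
$$
In this paper we find all tree-level amplitudes for Eq. (1) that a renormalisable theory can produce above the electroweak scale.

Bonnet, Hirsch, Ota and Winter [3] listed the tree diagrams. In topology I (T-I) a fermion F lies between two bosons, each a scalar S or a vector V. In topology II (T-II) three bosons meet at a vertex. They worked out the classes SFS and SSS in full, and gave the colour and electric charge of the vectors. The scalar and fermion classification has since been related to neutrino mass models [4] and extended to one loop [5] and to $d=11$ [6, 7]. The most complete $d=9$ list is that of Li, Ni, Xiao, Yu and Zheng [8]. It has 440 minimal sets of mediators, 324 of which contain vectors.

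A list of vector quantum numbers is not yet a list of theories. A charged vector must belong to a gauge group, which brings further fields, further diagrams and relations among couplings. For this reason Esser, Gráf and Hati [9] set the vector models aside. Fonseca and Hirsch [10] found gauge groups for the individual vectors, but viable models for only a few. Fonseca [11] later showed that a vector in any representation can be a gauge boson of a product group, coupled to Standard Model (SM) fermions through vector-like partners. These works do not determine which six-fermion amplitudes can result, or whether a given diagram can occur without others.

We answer both questions. The condition that appears is one of the tree-unitarity sum rules of [12–14], known in this context from $e^-e^-\to W^-W^-$ [15, 16]. Our contribution is its converse. The classical reconstruction of a gauge theory [12, 13] starts from a complete set of couplings obeying all sum rules. We start only from the couplings that enter Eq. (1). We show that every other constraint can be met by fields that leave the amplitude exactly unchanged. The construction takes the product group and fermion mixing from [11, 17], and the unitary dilation of a contraction from [18].

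Section 2 parametrises the amplitude. Section 3 states the criterion and applies it to all decompositions, and Sec. 4 gives an example. The general construction is in the appendix.

## 2 Model-independent parametrisation of the amplitude

We use two-component spinors [19] and the metric $(+,-,-,-)$, with the SM group $G_{\rm SM}$ unbroken. The fields $Q$, $\bar u\equiv u^c$ and $\bar e\equiv e^c$ are undotted. The fields $\bar Q$, $\bar L$ and $d\equiv d^{c\dagger}$ are dotted. With the numbering of [20], Eq. (1) has six gauge-invariant field contents [3]:
$$
\begin{aligned}
&\#11:\ \bar Q\bar Q\,dd\,\bar L\bar L, &&\#12:\ \bar u\bar u\,QQ\,\bar L\bar L, &&\#14:\ \bar Q\bar u\,Qd\,\bar L\bar L,\\
&\#19:\ \bar Q\bar u\,dd\,\bar L\bar e, &&\#20:\ \bar u\bar u\,Qd\,\bar L\bar e, &&\text{R}:\ \bar u\bar u\,dd\,\bar e\bar e .
\end{aligned}\tag{2}
$$
We write $\mathcal A$ for the set of on-shell tree amplitudes with these first-generation fields, for all colour and isospin components and all momenta. Its low-energy limit gives the $d=9$ coefficients. SM Yukawa couplings are neglected in $\mathcal A$.

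In both topologies each internal boson ends on a pair of external fermions. The Higgs doublet $H$ therefore does not appear, and the longitudinal parts of vector propagators drop out by current conservation. A term with one momentum in the numerator needs an odd number of dotted spinors, whereas every entry of Eq. (2) has an even number. This removes the classes SSV and VVV, the momentum part of the fermion propagator, and all massless internal fermions.

Let $f$ collect the left-handed SM fermions and $\psi$ the heavy ones. Let $S^k$ and $V^A_\mu$ be real heavy bosons of masses $M_k$ and $M_A$. Then $\mathcal A$ depends only on these masses and on
$$
\begin{aligned}
\mathcal L={}&f^\dagger\bar\sigma^\mu a_Af\,V^A_\mu+\tfrac12\mu_{kAB}S^k\,V^A\!\cdot V^B-\tfrac16\kappa_{klm}S^kS^lS^m\\
&+\Big[\psi^\dagger\bar\sigma^\mu b_Af\,V^A_\mu-\tfrac12f^Ty_kf\,S^k-f^Tz_k\psi\,S^k-\tfrac12\psi^Tm\psi+{\rm h.c.}\Big].
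\end{aligned}\tag{3}
$$
A *mediator model* is any $G_{\rm SM}$-invariant choice of these data, with any finite number of multiplets. For such a model we define the matrices
$$
K_{AB}=b_A^T\,m\,b_B=K_{BA}^T,\qquad
\mathcal D_{AB}=\sum_k\mu_{kAB}\,y_k-2\,(K_{AB}+K_{BA}). \tag{4}
$$
Round and square brackets on indices will denote symmetric and antisymmetric parts, so that $K_{AB}=K_{(AB)}+K_{[AB]}$.

In a diagram with two vectors, the vectors end on pairs $(1,2)$ and $(3,4)$, each containing one dotted field. We call the remaining pair $(5,6)$ *central*. After conjugating the amplitude if necessary, it is undotted. Take $m$ diagonal and positive. Up to a constant, the residue of $\mathcal A$ at $(p_1+p_2)^2=M^2$ and $(p_3+p_4)^2=M'^2$ is
$$
\begin{aligned}
\sum_{\substack{A:\,M_A=M\\B:\,M_B=M'}}(a_A)_{12}(a_B)_{34}\,j_\mu j'_\nu\;x_5\Bigg[&\sum_i\frac{m_i(b_A)_{i5}(b_B)_{i6}}{m_i^2-t}\,\sigma^\mu\bar\sigma^\nu
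+\sum_i\frac{m_i(b_B)_{i5}(b_A)_{i6}}{m_i^2-u}\,\sigma^\nu\bar\sigma^\mu\\
&+\sum_k\frac{\mu_{kAB}(y_k)_{56}}{M_k^2-s}\,g^{\mu\nu}\Bigg]x_6 .
\end{aligned}\tag{5}
$$
Here $j$ and $j'$ are the spinor currents of the two pairs, and $x_{5,6}$ are external spinors. The invariants are $s=(p_5+p_6)^2$, $t=(p_1+p_2+p_5)^2$ and $u=(p_1+p_2+p_6)^2$.

## 3 General decomposition in gauge theories

### 3.1 The sum rule and its converse

By a *renormalisable theory* we mean a Yang–Mills theory of scalars and Weyl fermions, with compact gauge group and interactions of dimension at most four. Before electroweak symmetry breaking, its vacuum must preserve $G_{\rm SM}$ and leave only the SM fields light.

**Theorem.** *The amplitude $\mathcal A$ of a mediator model equals that of a renormalisable theory if and only if*
$$
\sum_{\substack{A:\,M_A=M\\B:\,M_B=M'}}(a_A)_{12}\,(a_B)_{34}\,(\mathcal D_{AB})_{56}=0 \tag{6}
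$$
*for all $M$, $M'$ and all assignments of the external states of Eq. (2) to the three pairs. If Eq. (6) holds, the theory can be chosen such that:*

1. *it is free of gauge anomalies;*
2. *its vacuum is the global minimum of the tree-level potential, unique up to gauge transformations;*
3. *its Lagrangian conserves baryon number whenever Eq. (3) does;*
4. *the neutrinos remain massless at tree level after electroweak symmetry breaking.*

**Necessity.** Collect all real scalars of the theory in $\phi$, with vacuum value $\bar\phi$. Let $t_A$ and $\theta_A$ be the Hermitian generators on fermions and scalars, including the gauge couplings. Write the fermion mass matrix as $\mathcal M(\phi)=\mathcal M_0+Y(\phi)$, with $Y$ extended complex-linearly. Gauge invariance means
$$
t_A^T\mathcal M(\phi)+\mathcal M(\phi)t_A+Y(\theta_A\phi)=0 .
$$
Put $m=\mathcal M(\bar\phi)$. Evaluating this identity at $\bar\phi$, and its linear part at $\theta_B\bar\phi$, gives
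$$
\begin{aligned}
Y(\theta_B\bar\phi)&=-t_B^Tm-mt_B,\\
Y(\theta_A\theta_B\bar\phi)&=t_A^T(t_B^Tm+mt_B)+(t_B^Tm+mt_B)t_A .
\end{aligned}\tag{7}
$$
Restrict both equations to the light fermions, which $m$ annihilates. The first shows that Goldstone bosons do not couple to light pairs. The right side of the second becomes $K_{AB}+K_{BA}$. The scalar kinetic term gives
$$
\mu_{kAB}=\big(\{\theta_A,\theta_B\}\bar\phi\big)_k , \tag{8}
$$
and hence $\mathcal D_{AB}=0$.

The SM gauge bosons add no diagrams. An unbroken generator does not connect $f$ with $\psi$, and for such a generator the vector in Eq. (8) points along the Goldstone directions.

Finally, Eq. (6) is a property of $\mathcal A$ itself. In Eq. (5), $t$ and $u$ are independent and $s=M^2+M'^2-t-u$. The residues in $t$, $u$ and $s$ can therefore be read off separately, and Eq. (6) is a linear relation among their sums. Any mediator model with the same $\mathcal A$ thus obeys it.

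**Sufficiency.** Let $\hat y_r$ be an orthonormal basis of the real span of the matrices $\mathcal D_{AB}$, for the inner product ${\rm Re\,Tr}(X^\dagger Y)$. This span is $G_{\rm SM}$-invariant. Add real scalars $\Sigma^r$ of a common mass $M_0$, whose only couplings in Eq. (3) are
$$
y_r=\hat y_r,\qquad \mu_{rAB}=-{\rm Re\,Tr}\big(\hat y_r^\dagger\mathcal D_{AB}\big). \tag{9}
$$
The enlarged model has $\mathcal D_{AB}=0$ identically, and it conserves baryon number if the original one does. Its only new diagrams are of class VVS. Their coefficients are proportional to the left side of Eq. (6), so $\mathcal A$ is unchanged. The appendix constructs a theory with the same $\mathcal A$ and with properties 1–4 for every model with $\mathcal D_{AB}=0$. ∎

### 3.2 Diagrams with at most one vector

Each diagram defines a mediator model. We take its three mediators as independent complex fields, with a Dirac fermion in T-I, and keep only its four vertices and their conjugates. Then $\mathcal A$ consists of this diagram, summed over permutations of identical external fields. A diagram with a repeated or self-conjugate mediator has the same amplitude as such a model with suitable masses. Since Eq. (1) conserves baryon number, so does the model.

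We say that the diagram *occurs alone* if this $\mathcal A$ is the full amplitude of a renormalisable theory.

For SFS, SSS and SFV we have $\mu=0$. We also have $K=0$, because a vector couples to at most one of the two Weyl components of the Dirac fermion. Hence every diagram with at most one vector occurs alone, for arbitrary masses and couplings.

### 3.3 Diagrams with two vectors

The vector bilinears contained in Eq. (2) transform as
$$
\begin{aligned}
&\bar QQ:(1\oplus8,1\oplus3)_0, && d\bar u:(1\oplus8,1)_{-1}, &&\bar L\bar e:(1,2)_{3/2},\\
&\bar Q\bar u:(3\oplus\bar6,2)_{-5/6}, && dQ:(\bar3\oplus6,2)_{-1/6}, &&\bar LQ:(3,1\oplus3)_{2/3},\\
&\bar Q\bar e:(\bar3,2)_{5/6}, &&\bar L\bar u:(\bar3,2)_{-1/6}, && d\bar e:(3,1)_{2/3}.
\end{aligned}
$$
Operator #11 contains none of them. Each of the other operators has two fields of one chirality and four of the other. Pairing each of the two with one of the four gives the 27 channels of Table 1.

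The diagrams can be counted from the number $n$ of gauge singlets in the product of the six fields. It is $n=4$ for #12 and #14, and $n=2$ for #19, #20 and R. A channel with distinct central fields has $n$ VVS diagrams, and $n$ VFV diagrams for each of the two orderings. A channel with identical central fields has $n$ VFV diagrams, and one VVS diagram for each singlet that is symmetric in the central pair.

| Operator | Vector bilinears | Central pair | Central scalar | VFV | VVS |
|---|---|---|---|---|---|
| #12 | $(\bar LQ)(\bar LQ)$ | $\bar u\bar u$ | $(\bar6,1)_{-4/3}$ | 4 | 2 |
| | $(\bar LQ)(\bar L\bar u)$ | $Q\bar u$ | $(1\oplus8,2)_{-1/2}$ | 8 | 4 |
| | $(\bar L\bar u)(\bar L\bar u)$ | $QQ$ | $(6,3)_{1/3}$, $(\bar3,1)_{1/3}$ | 4 | 2 |
| #14 | $(\bar QQ)(d\bar u)$, $(dQ)(\bar Q\bar u)$ | $\bar L\bar L$ | $(1,3)_1$ | 8 | 4 |
| | $(\bar QQ)(\bar L\bar u)$, $(\bar LQ)(\bar Q\bar u)$ | $d\bar L$ | $(3,2)_{1/6}$ | 16 | 8 |
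| | $(dQ)(\bar L\bar u)$, $(\bar LQ)(d\bar u)$ | $\bar Q\bar L$ | $(\bar3,1\oplus3)_{1/3}$ | 16 | 8 |
| | $(\bar LQ)(\bar L\bar u)$ | $\bar Qd$ | $(1\oplus8,2)_{-1/2}$ | 8 | 4 |
| #19 | $(\bar Q\bar u)(d\bar e)$, $(d\bar u)(\bar Q\bar e)$ | $d\bar L$ | $(3,2)_{1/6}$ | 8 | 4 |
| | $(\bar Q\bar u)(\bar L\bar e)$, $(\bar L\bar u)(\bar Q\bar e)$ | $dd$ | $(6,1)_{-2/3}$ | 4 | 2 |
| | $(d\bar u)(d\bar e)$ | $\bar Q\bar L$ | $(\bar3,1)_{1/3}$ | 4 | 2 |
| | $(d\bar u)(\bar L\bar e)$, $(\bar L\bar u)(d\bar e)$ | $\bar Qd$ | $(1\oplus8,2)_{-1/2}$ | 8 | 4 |
| #20 | $(dQ)(\bar L\bar u)$, $(d\bar u)(\bar LQ)$ | $\bar u\bar e$ | $(\bar3,1)_{1/3}$ | 8 | 4 |
| | $(dQ)(\bar L\bar e)$, $(d\bar e)(\bar LQ)$ | $\bar u\bar u$ | $(\bar6,1)_{-4/3}$ | 4 | 2 |
| | $(d\bar u)(\bar L\bar u)$ | $Q\bar e$ | $(3,2)_{7/6}$ | 4 | 2 |
| | $(d\bar u)(\bar L\bar e)$, $(d\bar e)(\bar L\bar u)$ | $Q\bar u$ | $(1\oplus8,2)_{-1/2}$ | 8 | 4 |
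| R | $(d\bar u)(d\bar u)$ | $\bar e\bar e$ | $(1,1)_2$ | 2 | 2 |
| | $(d\bar u)(d\bar e)$ | $\bar u\bar e$ | $(\bar3,1)_{1/3}$ | 4 | 2 |
| | $(d\bar e)(d\bar e)$ | $\bar u\bar u$ | $(\bar6,1)_{-4/3}$ | 2 | 1 |
| Total | | | | 120 | 61 |

*Table 1: The two-vector channels. Eq. (6) connects the diagrams within each channel. The numbers are summed over the channels of a row, before projecting on two electrons or taking the low-energy limit.*

For a single diagram, Eq. (6) is equivalent to $\mathcal D=0$, because each vector is irreducible and couples to its bilinear with non-zero strength. One case needs care. If the two bilinears and the two masses coincide, Eq. (6) symmetrises over the bilinears. In the four channels concerned, every singlet that is symmetric in the central pair is already symmetric in the bilinears, so nothing is lost.

A VVS diagram has $K=0$ and $\mu y\ne0$. It never occurs alone.

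A VFV diagram has $\mu=0$. It occurs alone exactly when $K_{AB}$ is antisymmetric in the central pair, which requires identical central fields. The tensor $K$ is a product of a colour tensor and an isospin tensor. It is antisymmetric only if one factor is symmetric and the other antisymmetric. The ten channels with identical central fields behave as follows.

- In five channels both vectors are leptoquarks. The colour tensor is $\delta^i_k\delta^j_l$ or $\delta^i_l\delta^j_k-\frac13\delta^i_k\delta^j_l$, for a singlet or an octet fermion. Neither has a definite symmetry.
- In $(dQ)(\bar Q\bar u)\bar L\bar L$ the same holds for isospin, with $\frac12$ in place of $\frac13$.
- In $(d\bar u)(d\bar u)\bar e\bar e$ the tensor is symmetric.
- In $(\bar QQ)(d\bar u)\bar L\bar L$ it is antisymmetric exactly when the first vector is $(1,1)_0$ or $(8,1)_0$. The leptons then form an isospin singlet, so these two diagrams do not induce $0\nu\beta\beta$ decay.
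- In $(\bar Q\bar u)(\bar L\bar e)dd$ and $(dQ)(\bar L\bar e)\bar u\bar u$ it is antisymmetric exactly when the diquark vector is a colour triplet.

Thus only two diagrams with two vectors can induce $0\nu\beta\beta$ decay alone. In the nomenclature of [3], they and their mediators are
$$
\begin{aligned}
\text{T-I-3-ii}:&\quad(\bar Q\bar u)(d)(d)(\bar L\bar e), && (3,2)_{-5/6},\ \ (3,2)_{7/6},\ \ (1,2)_{3/2},\\
\text{T-I-3-iii}:&\quad(dQ)(\bar u)(\bar u)(\bar L\bar e), && (\bar3,2)_{-1/6},\ \ (\bar3,2)_{5/6},\ \ (1,2)_{3/2}.
\end{aligned}\tag{10}
$$
Their central quarks are antisymmetric in colour and symmetric in the spinor indices, so the $d=9$ operators do not vanish.

Each of the other 177 diagrams needs a partner. There are two simple choices.

**A second copy of the central mediator.** Let the central fermion or scalar have mass $M_1$. Add a copy of mass $M_2\ne M_1$ that contributes to $\mathcal D$ with the opposite sign. Then Eq. (6) holds, and the $d=9$ operator is multiplied by $1-M_1^2/M_2^2$. Together with Sec. 3.2, this shows that *every decomposition is the only one present in some renormalisable theory, after at most one mediator has been doubled*. This covers all vector diagrams of [3, 8], with the three mediators taken to be heavy.

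**A diagram of the other topology.** With $J^A_\mu=f^\dagger\bar\sigma_\mu a_Af/M_A^2$, the two-vector part of the effective Lagrangian is
$$
\mathcal L_9=-\tfrac12J^A_\mu J^B_\nu\,f^T\Big[b_A^Tm^{-1}b_B\,\sigma^\mu\bar\sigma^\nu+g^{\mu\nu}\sum_k\frac{\mu_{kAB}y_k}{2M_k^2}\Big]f+{\rm h.c.}
$$
Suppose the central fermions of a channel have a common mass $m_\psi$, and its scalars a common mass $M_S$. Then Eq. (6) eliminates the scalar couplings:
$$
\mathcal L_9=-\frac{J^A_\mu J^B_\nu}{2m_\psi^2}\,f^T\Big[\Big(1+\frac{2m_\psi^2}{M_S^2}\Big)K_{(AB)}\,g^{\mu\nu}+K_{[AB]}\,\sigma^{[\mu}\bar\sigma^{\nu]}\Big]f+{\rm h.c.} \tag{11}
$$
The size and phase of T-II are then fixed by T-I and one mass ratio, whatever the gauge group. For $(d\bar u)(d\bar u)\bar e\bar e$, Eq. (11) reproduces the combination $1/m_N+2m_N/M_\Delta^2$ of the left-right model [21].

## 4 An example with a vector diquark

The example of [3] is T-I-4-ii-a with a scalar colour sextet. We keep its fermion $(3,2)_{7/6}$ and its leptoquark $S\sim(3,2)_{1/6}$, and replace the sextet by a vector $V\sim(3,2)_{-5/6}$. This gives the SFV diagram $(\bar Q\bar u)(d)(\bar e)(d\bar L)$. In [10] this vector was discarded because of proton decay. Here a group much smaller than that of the appendix suffices.

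Take $U(5)\times G_0$, where $G_0$ is a copy of $G_{\rm SM}$, and let $W=(3,1)_{-1/3}\oplus(1,2)_{1/2}$. Introduce a complex scalar $\Phi\sim5\otimes\overline W$ with potential $\lambda|\Phi^\dagger\Phi-v^2|^2$, where $v=v_3\mathbb 1_3\oplus v_2\mathbb 1_2$. It breaks the group to the diagonal $G_{\rm SM}$. The off-diagonal gauge boson is $V$, with $M_V^2=g_5^2(v_2^2+v_3^2)/2$.

The fields $H$ and $S$, three chiral generations and a Dirac fermion $\psi_0\sim(3,2)_{7/6}$ are charged under $G_0$ only. We add two vector-like multiplets,
$$
\begin{aligned}
\Psi_1&\sim5\otimes(3,1)_{-1/3}\to(3,2)_{1/6}\oplus(\bar3\oplus6,1)_{-2/3},\\
\Psi_2&\sim5\otimes(3,1)_{2/3}\to(3,2)_{7/6}\oplus(\bar3\oplus6,1)_{1/3},
\end{aligned}
$$
and, for the first generation, the terms
$$
\begin{aligned}
-\mathcal L={}&M_1\Psi_1^c\Psi_1+M_2\Psi_2^c\Psi_2+m_0\psi_0^c\psi_0+y\,S\,d_0^cL+z\,S\,e^c\psi_0^c\\
&+\Psi_1^c\Phi(\lambda_QQ_0+\lambda_uu_0^c)+\Psi_2^c\Phi(\lambda_\psi\psi_0+\lambda_dd_0^c)+{\rm h.c.}
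\end{aligned}\tag{12}
$$
The fields in brackets are embedded with unit norm in $W\otimes3$. The light quarks mix with $\Psi_{1,2}$ through angles with $\tan\theta_Q=\lambda_Qv_2/M_1$, $\tan\theta_u=\lambda_uv_3/M_1$ and $\tan\theta_d=\lambda_dv_3/M_2$. Baryon number is conserved, with $B(S)=B(\psi_0)=1/3$, and $V$ is a pure diquark.

The fields $\Psi^c_{1,2}$ and $\psi_0^c$ have no light component. The scalars in $\Phi$ therefore do not couple to light pairs, and there is no T-II diagram. In T-I, one end of the mass insertion must be one of these three fields. The only available vertex is $z$, and the other end must then be $V$ with $d^c$. No other decomposition contributes.

The two currents of $V$ have strengths $\frac12g_5\sin\theta_Q\sin\theta_u$ and $\frac12g_5\sin\theta_d$. The relevant entry of the inverse fermion mass matrix is $-\lambda_\psi v_2/(m_0M_2)$. One Fierz transformation gives
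$$
\mathcal L_9=\mathcal C\,\epsilon_{nij}\epsilon^{nkl}(\bar Q^id_k)(\bar u^j\bar e)(d_l\bar L)+{\rm h.c.},\qquad
|\mathcal C|=\frac{g_5^2\,v_2\,|yz\lambda_\psi\sin\theta_Q\sin\theta_u\sin2\theta_d|}{4M_V^2M_S^2m_0M_2},\tag{13}
$$
with $\bar Q\bar L$ contracted to an isospin singlet. The strong coupling obeys $g_s^{-2}=g_{0s}^{-2}+g_5^{-2}$. Hence $g_5$ only has to exceed $g_s$, and the model can be weakly coupled at the mediator scale.

## 5 Summary and conclusions

A tree-level amplitude for the $d=9$ operator comes from a renormalisable theory exactly when it satisfies Eq. (6). Table 2 gives the consequences for single decompositions.

| Class | Occurs alone | With the central mediator doubled |
|---|---|---|
| SFS, SSS, SFV | always | not needed |
| VFV | only the two cases of Eq. (10) | always |
| VVS | never | always |

*Table 2: When a decomposition that induces $0\nu\beta\beta$ decay can be the only one in a renormalisable theory.*

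No entry of the existing lists is excluded by gauge invariance, anomalies, vacuum stability or proton decay. However, the two-vector entries are almost never independent of one another. A study of such a diagram should include its partner, for instance through Eq. (11).

These are tree-level statements. Couplings that are not needed are set to zero at the mediator scale, and loops will generate neutrino masses. The general construction is an existence proof with a large field content. With the measured $g_s$ it need not be weakly coupled, in particular for sextet and octet vectors. We make no claim about Landau poles or collider limits.

## Appendix A: From mediator couplings to a gauge theory

Let the mediator model satisfy $\mathcal D_{AB}=0$. Denote the representation spaces of $f$, $\psi$, $S$ and $V$ by $F_0$, $F_h$, $\mathcal S$ and $\mathcal V$. Put $F=F_0\oplus F_h$, and extend $m$ by zero on $F_0$. The symbol $|\cdot|$ is the Euclidean norm over all indices.

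### A.1 Gauge group and scalar potential

Let $W=\mathbb Re_0\oplus\mathcal V$, with indices $I=0,A$. The group $G_0\cong G_{\rm SM}$ acts on $W$ through $\rho$ and leaves $e_0$ fixed. We gauge $O(W)\times G_0$. The first factor has coupling $g$ and generators $L_{IJ}=i(e_Ie_J^T-e_Je_I^T)$. We write $L_A=L_{A0}$. Every inequality required below holds for sufficiently large $g$.

The doublet $H$ is an $O(W)$ singlet. Under $(O,h)\in O(W)\times G_0$ the other scalars transform as follows:

- a real matrix, $\Phi\to O\Phi\rho(h)^T$;
- real symmetric matrices, $\Delta^k\to O\Delta^kO^T$, where $G_0$ acts on $k$ as on $\mathcal S$;
- an antisymmetric matrix, $\Omega\to O\Omega O^T$, whose entries are complex antisymmetric bilinear forms on $F_0$, on which $G_0$ acts.

The real fields have kinetic terms $\frac12|D\Phi|^2+\frac12|D\Delta|^2$. We want the vacuum
$$
\bar\Phi=v=v_0\oplus v_1,\qquad\bar\Delta^k_{AB}=-\frac{\mu_{kAB}}{4g^2},\qquad\bar\Omega_{AB}=-\frac{4K_{[AB]}}{g^3}.\tag{14}
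$$
Here $v$ is a positive, $G_0$-invariant symmetric matrix. All entries of $\bar\Delta$ and $\bar\Omega$ with an index 0 vanish. The stabiliser of Eq. (14) is the diagonal group $O=\rho(h)$, which we identify with $G_{\rm SM}$.

Define
$$
R=\Phi v^{-1},\qquad\beta(X,Y)^k=\frac{\kappa_{klm}X^lY^m}{6M_k^2},\qquad P(\Delta)=\Delta+\beta(\Delta,\Delta).
$$
With $\lambda>0$ and a heavy mass $\Lambda$, take
$$
\begin{aligned}
U={}&\lambda|\Phi^T\Phi-v^2|^2+\tfrac12\sum_kM_k^2\,\big|P(\Delta)^k-R\,P(\bar\Delta)^kR^T\big|^2\\
&+\lambda\big(|\Delta|^2-|\bar\Delta|^2\big)^2+\Lambda^2|\Omega-R\bar\Omega R^T|^2+U_{\rm SM}(H).
\end{aligned}\tag{15}
$$
This is a gauge-invariant polynomial of degree four. Its first four terms are non-negative and vanish at Eq. (14).

Conversely, at any zero of these terms $R$ is orthogonal and can be gauged to 1. Then $\Omega=\bar\Omega$, $|\Delta|=|\bar\Delta|$ and $P(\Delta)=P(\bar\Delta)$. Hence
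$$
|\Delta-\bar\Delta|=|\beta(\Delta-\bar\Delta,\Delta)+\beta(\bar\Delta,\Delta-\bar\Delta)|\le2\|\beta\|\,|\bar\Delta|\,|\Delta-\bar\Delta| ,
$$
where $\|\beta\|$ is the norm of the bilinear map. We require $2\|\beta\||\bar\Delta|<1$, which forces $\Delta=\bar\Delta$. This proves property 2.

A null vector of the Hessian must annihilate the linear part of each square. The first square makes $\delta\Phi$ a gauge direction. After subtracting that direction, the fourth square gives $\delta\Omega=0$. The second gives $\delta\Delta=0$, by the same inequality. All new physical scalars are therefore massive.

We identify $S^k=\Delta^k_{00}$. This field is orthogonal to the Goldstone directions. It occurs linearly only in the $00$ entry of the second square, and no other field occurs linearly there. Thus $S^k$ is a mass eigenstate. If only $S$ is displaced,
$$
U=\tfrac12M_k^2(S^k)^2+\tfrac16\kappa_{klm}S^kS^lS^m+O(S^4),
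$$
as required by Eq. (3).

### A.2 Vector bosons

Let $V^A$ be the gauge field of $L_A$. Let $X$ denote all other gauge fields, including those of $G_0$.

The vacuum is block diagonal with respect to $\mathbb Re_0\oplus\mathcal V$. The generators of $V$ map it into the off-diagonal blocks, and those of $X$ map it into the $\mathcal V\mathcal V$ block. Hence $V$ and $X$ do not mix. The mass matrix of $V$ is $g^2(v_0^2+v_1^2)+N$, where $N=O(g^{-2})$ comes from $\bar\Delta$ and $\bar\Omega$. We put $gv_0=\frac12\min_AM_A$ and solve for a positive $v_1$ such that this matrix equals ${\rm diag}(M_A^2)$.

Since $\bar\Delta e_0=0$, we have $[L_A,[L_B,\bar\Delta]]_{00}=-2\bar\Delta_{AB}$. By Eq. (8), the $SVV$ coupling is $-4g^2\bar\Delta^k_{AB}=\mu_{kAB}$. The couplings $SVX$ and $SXX$ vanish, because two generators $L_A$ are needed to reach the $00$ entry.

For a generator $T_i$ of the $i$-th SM factor, the unbroken coupling obeys
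$$
g_i^{-2}=g_{0i}^{-2}+\frac{{\rm Tr}_{\mathcal V}T_i^2}{2g^2}.
$$
For large $g$ this can be solved for $g_{0i}$.

### A.3 Fermions

We introduce the following left-handed fermions:

- two $O(W)$ vectors $\Psi=(\Psi'_I,\Psi''_I)$, each with values in $F_0$;
- an $O(W)$ singlet $\zeta\in F$;
- an $O(W)$ singlet $E^c$, in the $G_0$ representation conjugate to two copies of $W\otimes F_0$.

Define a $G_{\rm SM}$-equivariant map $Z$ into $F$ by
$$
Z\Psi=\tfrac12(\Psi'_0+\Psi''_0)-\frac ig\,a_A\Psi'_A-\frac{2i}g\,b_A\Psi''_A .
$$
Direct multiplication gives
$$
ZZ^\dagger=\Big(\tfrac12+\frac{a_Aa_A}{g^2}\Big)\oplus\frac{4b_Ab_A^\dagger}{g^2},\qquad g\,ZL_AZ^\dagger=a_A+b_A+b_A^\dagger .\tag{16}
$$
Moreover $ZL_{AB}Z^\dagger$ is block diagonal, because $\Psi'_A$ is mapped into $F_0$ and $\Psi''_A$ into $F_h$.

We require $ZZ^\dagger<1$, and put $C=(1-ZZ^\dagger)^{1/2}$ and $C'=(1-Z^\dagger Z)^{1/2}$. The matrix $C$ is block diagonal, and $ZC'=CZ$. Therefore [18]
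$$
\begin{pmatrix}\chi\\E\end{pmatrix}=\begin{pmatrix}Z&C\\C'&-Z^\dagger\end{pmatrix}\begin{pmatrix}\Psi\\\zeta\end{pmatrix}\tag{17}
$$
is a unitary change of basis. We write $\chi=(f,\psi)$.

Let $\hat\Psi=R^T\Psi$, which is an $O(W)$ singlet, and let $C^{-1}\zeta=(\hat\zeta_0,\hat\zeta_h)$. The mass and Yukawa terms are
$$
\begin{aligned}
-\mathcal L_Y={}&\tfrac12(C\zeta)^Tm\,C\zeta+(C\zeta)^Tm\,Z\hat\Psi+\Lambda E^c(C'\hat\Psi-Z^\dagger\zeta)\\
&+\tfrac12\Psi_I''^{\,T}\big(4\Delta^k_{IJ}y_k+g\,\Omega_{IJ}\big)\Psi''_J\\
&+{\rm Tr}(\Delta^k-\bar\Delta^k)\,\hat\zeta_0^Tz_k\hat\zeta_h+Y_{\rm SM}(H,\hat\zeta_0)+{\rm h.c.}
\end{aligned}\tag{18}
$$
The last term is the SM Yukawa interaction. Every term is gauge invariant and has dimension at most four.

The sum rule now enters. Since $\mu_{kAB}y_k=4K_{(AB)}$, the second line of Eq. (18) takes the vacuum value
$$
-\frac2{g^2}\Psi_A''^{\,T}K_{AB}\Psi''_B=\tfrac12(Z\Psi)^Tm\,Z\Psi .
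$$
The mass terms then add up to $\frac12\psi^Tm\psi+\Lambda E^cE$. The light fermions are exactly $f$, and $\psi$ has the prescribed masses.

### A.4 Absence of further diagrams

Inverting Eq. (17), a light state has
$$
\Psi''_0=f/2,\qquad\Psi''_A=0,\qquad\hat\zeta_0=f,\qquad\hat\zeta_h=0,\qquad E^c=0 .
$$
A mediator state has $\Psi''_0=\hat\zeta_0=0$ and $\hat\zeta_h=\psi$.

The first line of Eq. (18) gives no coupling to two light fermions, since $mC\zeta=mC^2f=0$ and $E^c=0$. The second line contributes to such a coupling only for $I=J=0$, where it gives $\frac12f^Ty_kf\,S^k$. Apart from $H$, the only scalars that couple to light pairs are therefore the $S^k$. Their coupling to $f\psi$ comes from the third line and equals $z_k$. There is no $Hf\psi$ vertex.

By Eq. (16), $V^A$ has the couplings $a_A$ and $b_A$. The generators of $X$ are combinations of unbroken generators and the $L_{AB}$, so there is no $Xf\psi$ vertex.

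Every internal boson of a diagram for $\mathcal A$ must thus be $S$, $V$, $X$ or $H$.

- In T-I the mass insertion is $\psi\psi$ or $E^cE$. The field $E^c$ has no vertex with $f$ and one of these four bosons. The field $\psi$ has such vertices only with $S$ and $V$.
- In T-II the only non-derivative cubic vertices among these bosons are $\kappa$ and $\mu$.

The diagrams and their coefficients are exactly those of Eq. (3), so the two amplitudes agree at all momenta.

### A.5 Anomalies and global symmetries

On $W\otimes F_0$ a gauge generator has the form $L\otimes1+1\otimes T$, with $L$ antisymmetric. We have ${\rm Tr}L={\rm Tr}L^3=0$, and ${\rm Tr}\,T={\rm Tr}\,T^3=0$ for the SM fermions. The trace of the generator and of its cube therefore vanish, for both $\Psi$ and $E^c$. These fields come in two copies, so there is no Witten anomaly. The field $\zeta$ consists of the SM fermions and fermions with an invariant mass. This proves property 1.

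If Eq. (3) conserves baryon number, every tensor used above is also invariant under it. The construction then goes through with $G_0$ extended by a global $U(1)_B$, whose diagonal action is unbroken. This proves property 3.

Finally, $H$ is decoupled from the other scalars in Eq. (15). Its vacuum value changes the fermion masses only through $Y_{\rm SM}$, which then does not contain the neutrino components of $\hat\zeta_0$. The three neutrinos in $f$ remain null vectors of the mass matrix. This proves property 4 and completes the proof of the theorem.

## References

[1] H. Päs, M. Hirsch, H. V. Klapdor-Kleingrothaus and S. G. Kovalenko, Phys. Lett. B498, 35 (2001).

[2] M. L. Graesser, arXiv:1606.04549.

[3] F. Bonnet, M. Hirsch, T. Ota and W. Winter, arXiv:1212.3045.

[4] J. C. Helo, M. Hirsch, T. Ota and F. A. Pereira dos Santos, arXiv:1502.05188.

[5] P.-T. Chen, G.-J. Ding and C.-Y. Yao, arXiv:2110.15347.

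[6] J. Gargalionis and R. R. Volkas, arXiv:2009.13537.

[7] S.-Y. Li and G.-J. Ding, arXiv:2602.02152.

[8] H.-L. Li, Y.-H. Ni, M.-L. Xiao, J.-H. Yu and X.-L. Zheng, arXiv:2603.19358.

[9] F. Esser, L. Gráf and C. Hati, arXiv:2602.18395.

[10] R. M. Fonseca and M. Hirsch, arXiv:1612.04272.

[11] R. M. Fonseca, arXiv:2205.12294.

[12] C. H. Llewellyn Smith, Phys. Lett. B46, 233 (1973).

[13] J. M. Cornwall, D. N. Levin and G. Tiktopoulos, Phys. Rev. D10, 1145 (1974).

[14] J. F. Gunion, H. E. Haber and J. Wudka, Phys. Rev. D43, 904 (1991).

[15] B. Kayser, S. T. Petcov and S. P. Rosen, as described in arXiv:hep-ph/9210202.

[16] G. Bélanger, F. Boudjema, D. London and H. Nadeau, arXiv:hep-ph/9508317.

[17] L. Di Luzio, A. Greljo and M. Nardecchia, arXiv:1708.08450.

[18] P. R. Halmos, Summa Brasil. Math. 2, 125 (1950).

[19] H. K. Dreiner, H. E. Haber and S. P. Martin, Phys. Rept. 494, 1 (2010).

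[20] K. S. Babu and C. N. Leung, Nucl. Phys. B619, 667 (2001).

[21] V. Tello, M. Nemevšek, F. Nesti, G. Senjanović and F. Vissani, arXiv:1011.3522.
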